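# Sympathetic rotational cooling of molecular ions in a logarithmic number of steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a protocol that cools an asymmetric top molecular ion from any distribution over $N$ rotational states to the ground state in $O(\ln N)$ sideband cooling steps. The existing protocol, based on one resonant dipole-phonon transition, needs a number of steps and a time that both grow at least linearly in $N$. We divide the spectrum into layers, mix each layer with microwave noise, and connect the layers by modulating the trap near the frequencies of asymmetry doublets. No resonance with the trap, no measurement and no control of the microwave polarization is required. For the resulting master equation we prove that, up to logarithms, the exchange with the motion takes a time of order $N^{1/3}$ and the microwave mixing a time of order $N^{2/3}$. Lower bounds match the number of steps and the exchange time.

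---

Precision measurements with polyatomic molecules [1] and quantum codes based on their rotation [2,3] start from a known rotational state. The number of states to be emptied is large. An asymmetric top has

$$N=\tfrac13(J_{\max}+1)(2J_{\max}+1)(2J_{\max}+3)$$

states with $J\le J_{\max}$, and a small organic ion occupies thousands of them even at 10 K. The usefulness of a cooling method therefore depends on how its cost grows with $N$.

For trapped molecular ions, entropy can be removed through the motion shared with laser-cooled atomic ions. Quantum logic prepares diatomic ions by measurement [4], and learned pulse sequences are being developed for polyatomic ones [5]. Patterson showed that incoherent microwave mixing, an optical lattice and repeated measurements allow heralded preparation in $O(\ln N)$ rounds [6]. Without measurements, $\log_2N$ resets of an auxiliary qubit suffice if arbitrary joint operations are available [7], and adiabatic passage can map rotational states onto the motion [8]. Leibscher, Blech and Koch [9] proposed a dissipative protocol for asymmetric tops based on the dipole-phonon interaction [10], which has been observed in CaO$^+$ [11]. They tune a trap mode to one rotational doublet and feed this doublet with microwave pulses between cooling steps. They simulated three levels and inferred from controllability [12] that larger subspaces can be cooled. Three limitations remain. The trap frequency must match a molecular transition, the single-state fidelity is limited by the purity of a circular polarization, and each step empties at most one level.

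Here we remove all three limitations for the same class of molecules. We couple the motion to one doublet in every $J$ shell by an oscillating field gradient, a mechanism introduced in Refs. [13,14] and related to the dissipative sidebands of Ref. [3]. The new element is an arrangement of the spectrum into $O(\ln N)$ layers between which these doublets act as one-way ports. A molecule then reaches the ground state after emitting one phonon per layer, driven by noise alone.

We consider a rigid asymmetric top with at least two nonzero dipole components. After interchanging the axes $a$ and $c$ if necessary, we may take $\mu_a\neq0$. The molecule shares a mode of frequency $\omega_p$ with the atomic ions. An iteration consists of a drive interval of length $\tau$ with the lasers off, followed by a cooling step with the drives off. The cooling step returns the mode to its ground state. During the drive interval,

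$$\dot\rho=-i[H_{\rm res},\rho]+\sum_L\big(\mathcal D[L]+\mathcal D[L^\dagger]\big)\rho ,\tag{1}$$

where $\hbar=1$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The operators $L$ describe narrow-band noise on selected transitions. The Hamiltonian $H_{\rm res}$ contains residual shifts within levels or unresolved doublets. As in Ref. [9], we assume that the selected lines can be driven without driving others. We do not require that the components of closely spaced doublets be resolved.

There are two kinds of drive. Homogeneous microwave noise mixes levels at a rate $w$. It is emitted by three antennas whose unit polarization vectors need only be linearly independent,

$$\sum_{j=1}^3\mathbf e_j\mathbf e_j^\dagger\ge\chi>0 .\tag{2}$$

The $\mathbf e_j$ may be elliptical, unknown and different for each line. The second drive modulates the trap at $\delta\mp\omega_p$, where $\delta$ is the splitting of a doublet with components $u$ and $l$. The lower sideband produces the port

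$$L=\sqrt\gamma\;a_p^\dagger\,|l\rangle\langle u|\otimes J_z/J ,\tag{3}$$

and the upper sideband produces the same operator with $u$ and $l$ interchanged, cf. Appendix A. The trap frequency no longer has to equal $\delta$.

Suitable doublets lie along a line through the spectrum. For $J$ above some $J_0$, we choose one resolved doublet $K_a=K_J$ per shell, with components $u_J$ and $l_J$ and with resolved neighbors, such that

$$c_0J\le K_J\le(1-c_0)J,\qquad K_{J+1}-K_J\in\{0,1\}\tag{4}$$

for a constant $c_0>0$. We call this sequence the cut. Standard semiclassical formulas place such a cut just above the classical separatrix, with all splittings in a fixed radio-frequency band, see the Supplemental Material (SM). The cut divides each shell into an upper side, which contains $u_J$, and a lower side, which contains $l_J$.

The layers alternate between the two sides. Let $J_k=2^kJ_0$.

- Layer 0 is the ground state $0_{00}$.
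- Layer 1 consists of the shells $1\le J\le J_0$ and the lower sides of the shells $J_0<J\le J_1$.
- For $k\ge2$, layer $k$ consists of the upper sides ($k$ even) or lower sides ($k$ odd) of the shells $J_{k-2}<J\le J_k$.

The layers are disjoint. Layers $0,\dots,m$ contain all initial states once $J_{m-1}\ge J_{\max}$, so $m=O(\ln N)$. For $k\geq2$, layers $k$ and $k-1$ meet at the cut doublets with $J_{k-2}<J\le J_{k-1}$. These ports form interface $k$, and we orient them so that entering layer $k-1$ creates a phonon. Interface 1 is the port $\sqrt\gamma\,a_p^\dagger|0_{00}\rangle\langle1_{01},M{=}0|$. Microwave noise acts within each layer. Odd and even interfaces are switched on in alternate iterations.

Noise by itself cannot cool, but the phonon gives it a direction. Suppose the molecule is in layer $k$ and the mode is empty. It cannot move outward, because there is no phonon to absorb. If interface $k$ is on, the noise spreads the molecule evenly over layer $k$ with no phonon and layer $k-1$ with one phonon. It thus advances with probability

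$$\theta_k=\frac{D_{k-1}}{D_k+D_{k-1}} ,\tag{5}$$

where $D_k$ is the number of states in layer $k$. This probability is independent of the polarizations, and it is bounded below because $D_k$ is of order $J_k^3$. The cooling step makes the advance irreversible. The ground state is stationary since no microwave line touches it. In Appendix B we bound the time needed to approach Eq. (5) and obtain our main result.

**Theorem 1.** *Consider the model (1)–(4) with the lines specified in Appendix B, $w\ge\gamma$ and $J_{\max}\ge J_0$. There is a constant $c_1$, depending only on the molecule, the cut and $\chi$, such that for*

$$\tau=c_1\left(\frac{J_{\max}}{\gamma}+\frac{J_{\max}^2}{w}\right)\ln N\tag{6}$$

*every initial state with $J\le J_{\max}$ is transferred to $0_{00}$ with probability at least $1-\epsilon$ after*

$$n=\lceil c_1\ln(N/\epsilon)\rceil\tag{7}$$

*iterations.*

To assess this result we need limits on other protocols. Let $\rho_{\max}$ be the largest eigenvalue of the initial rotational state, and let $F$ be the final population of any pure target state. We assume that the motion starts in its ground state, that the drives are classical fields, and that no measurement results are used. Appendix C proves the following bounds.

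**Theorem 2.**

*(a) If each drive interval leaves at most one phonon and the cooling step acts only on the motion, then $F\le2^n\rho_{\max}$ after $n$ iterations.*

*(b) If the microwave steps act only on the rotor and each cooling step drains $r$ rotational states, then $F\le(1+nr)\rho_{\max}$.*

*(c) If rotor and motion interact only through $\sum_ig_i(t)a_p^\dagger|l_i\rangle\langle u_i|+\mathrm{h.c.}$, and laser cooling leaves the motional ground state dark, then for any microwave control*

$$F\le\rho_{\max}\Big(1+\int dt\sum_i|g_i(t)|\Big).\tag{8}$$

For a uniform distribution, $\rho_{\max}=1/N$. By (a), the $\ln N$ scaling of Eq. (7) is optimal. The protocol of Ref. [9] falls under (b), with $r=6$ in its main example, and needs at least $[(1-\epsilon)N-1]/6$ iterations. By (c), any protocol that uses one fixed doublet with coupling $g$ needs a time of order $N/g$, so additional couplings are necessary for sublinear scaling. Our ports have $\sum_i|g_i|=O(gJ_{\max}^2)$, for which (c) requires a time of order $N^{1/3}/g$. Since $\gamma$ can be a fixed fraction of $g$, the first term of Eq. (6) attains this bound up to logarithms. The second term is the microwave mixing time. Including it, the total time is still sublinear in $N$.

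Part of the improvement needs no modulation at all. With only the resonant $3_{30}\leftrightarrow3_{31}$ transition of Ref. [9] and individually addressed lines, the same idea prepares $0_{00}$ in $O[\ln N\,\ln(\epsilon^{-1}\ln N)]$ iterations for any polarizations obeying Eq. (2), cf. Appendix D. The time then remains at least linear in $N$, as Eq. (8) demands.

As an example, we take protonated 1,2-propanediol with the molecular constants of Ref. [9] and $J_{\max}=12$, so that $N=2925$. The SM lists twelve doublets, with estimated splittings between 26 and 890 MHz, and a division into seven layers above the ground state. Define the mean number of iterations as $\sum_{n\ge0}(1-F_n)$, where $F_n$ is the target population after $n$ iterations. When the drive intervals reach equilibrium, this number is at most 52. For the protocol of Ref. [9] and a uniform initial distribution it is at least 244, even with perfect microwave operations. We estimate that equilibration takes several milliseconds, comparable to the 8 ms cooling step of Ref. [9]. The gain in time is thus modest at this size, and it grows with $N$.

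Several issues matter for an experiment. The line positions must be known to within the noise bandwidth. The protocol uses $O(J_{\max}^2)$ microwave lines, of the order of one per level as in Ref. [9], and one modulation tone per shell. Accidental overlaps between lines become more likely as $J_{\max}$ grows, and our model excludes them. The modulation frequencies do not grow with $J_{\max}$, but the port into $0_{00}$ needs one tone near $B+C$, which is 6.6 GHz in the example. Low-frequency noise must be filtered at the mode frequencies. We have not included motional heating, blackbody radiation or hyperfine structure, and we have not simulated the dynamics.

In conclusion, the number of sympathetic cooling steps needed to prepare a single rotational state can be reduced from linear to logarithmic in the number of occupied states, and the cooling time can be made sublinear. The drives are incoherent, and the target is singled out by frequency alone. This makes sympathetic cooling a candidate for thermal polyatomic ions in traps that have no resonance with the molecule.

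## References

1. M. S. Safronova et al., Rev. Mod. Phys. **90**, 025008 (2018).
2. V. V. Albert, J. P. Covey, and J. Preskill, Phys. Rev. X **10**, 031050 (2020).
3. B. J. Furey et al., arXiv:2405.02236.
4. F. Wolf et al., Nature **530**, 457 (2016); C.-W. Chou et al., Nature **545**, 203 (2017).
5. A. Pipi et al., arXiv:2608.03702.
6. D. Patterson, arXiv:1709.00758.
7. F. Ticozzi and L. Viola, arXiv:1403.8143, and references therein.
8. C. Lazarou, M. Keller, and B. M. Garraway, arXiv:1001.4394.
9. M. Leibscher, A. Blech, and C. P. Koch, arXiv:2506.20846.
10. W. C. Campbell and E. R. Hudson, Phys. Rev. Lett. **125**, 120501 (2020).
11. L. Qi, E. C. Reed, D. Wang, B. Yu, and K. R. Brown, arXiv:2610.07680.
12. M. Leibscher et al., Commun. Phys. **5**, 110 (2022).
13. M. Shi, P. F. Herskind, M. Drewsen, and I. L. Chuang, arXiv:1307.4461.
14. E. R. Hudson and W. C. Campbell, arXiv:2011.08330.
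15. P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).
16. D. Basilewitsch, J. Fischer, D. M. Reich, D. Sugny, and C. P. Koch, arXiv:2001.09107.
17. W. G. Harter and C. W. Patterson, J. Chem. Phys. **80**, 4241 (1984).
18. S. C. Wang, Phys. Rev. **34**, 243 (1929).

## End Matter

### Appendix A: Modulated dipole-phonon interaction

A quadrupole voltage on the trap electrodes adds the field $E_z=G\,\mathrm{Re}[\xi(t)e^{-i\nu t}]\,z$ at the molecule [13,14]. Here $z=z_0(a_p+a_p^\dagger)$ and $|\xi|=1$. By the Wigner-Eckart theorem, $\langle l,M|\mu_z|u,M\rangle=\mu_a\kappa M/J$ with $\kappa$ independent of $M$. For $\nu=\delta-\omega_p$, the resonant part of $-\mu_zE_z$ is

$$H_x=g\,\xi^*(t)\,a_p^\dagger|l\rangle\langle u|\otimes J_z/J+\mathrm{h.c.},\qquad |g|=\tfrac12|Gz_0\mu_a\kappa| .$$

For $\nu=\delta+\omega_p$, the term $a_p^\dagger|u\rangle\langle l|$ is resonant instead. The static dipole-phonon coupling is off resonance and changes $g$ by a relative amount of order $(\omega_p/\delta)^2$. The frequency $\nu$ must avoid the motional resonances of the crystal.

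Let the phase diffuse, $\langle\xi(t)\xi^*(0)\rangle=e^{-\Delta|t|}$, with $|g|\ll\Delta\ll\omega_p$. Averaging to second order in $H_x$ gives the pair of dissipators in Eq. (1), with $L$ from Eq. (3) and $\gamma=2|g|^2/\Delta$. The same averaging gives the microwave terms. We drive the lines attached to port levels only at the rate $\gamma$, so that the broadening of these levels stays below $\Delta$ even when $w$ is large.

### Appendix B: Equilibration between layers and proof of Theorem 1

*Driven lines.* Number the levels of a shell by $\ell=0,\dots,2J$ in order of increasing $K_a-K_c$. The doublet $K_a=K$ consists of $\ell=2K-1$ and $2K$. We take $J_0$ large enough that $2\le K_J\le J-1$, and group the levels into pairs:

- upper side: $\{2J-2i-1,\,2J-2i\}$ for $0\le i<J-K_J$;
- lower side: $\{2i,\,2i+1\}$ for $0\le i<K_J-1$.

Far from the cut, these pairs are the nearly degenerate doublets. The leftover levels are $u_J$ on the upper side, and $l_J$ and $\ell=2K_J-2$ on the lower side. The last pair of a side and its leftover levels form the *head*, whose levels are resolved.

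Within each layer we drive, at rate $w$, the links from pair $(J,i)$ to pairs $(J,i+1)$ and $(J+1,i)$. By Eq. (4), a pair index that exists in one shell exists in all higher shells. In each head, lines with $\Delta J=0$ and rate $w$ connect all levels except the port level. One further $\Delta J=0$ line of rate $\gamma$ attaches the port level. In layer 1 we also drive lines that connect the shells $1\le J\le J_0$, taken to be resolved, with the rest of that layer.

These lines are dipole allowed. For $\Delta J=0$:

- $\mu_a$ couples $2K-1\leftrightarrow2K$ and $2i\leftrightarrow2i+3$;
- $\mu_b$ couples $\ell\leftrightarrow\ell+2$;
- $\mu_c$ couples $2K\leftrightarrow2K+1$ and $2K-1\leftrightarrow2K+2$.

For $J\to J+1$, $\mu_a$ couples equal $\ell$, while $\mu_b$ and $\mu_c$ couple doublet $K$ to doublet $K+1$. Each matrix element is analytic in the asymmetry parameter and nonzero in the prolate or oblate limit. All are therefore nonzero except at countably many values of that parameter, which we exclude. The noise amplitudes are set to give the stated rates.

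Antenna $j$ drives a link with the operator $\sqrt w\,V\otimes(\mathbf e_j\cdot\mathbf t)$. The vector operator $\mathbf t$ acts on the $M$ sublevels and obeys $\sum_st_s^\dagger t_s=1$ on the smaller $J$, where $s=x,y,z$. For $\Delta J=0$, $\mathbf t=\mathbf J/\sqrt{J(J+1)}$. The $2\times2$ matrix $V$ is unitary, which expresses that the two lines of the link have equal strength. Unresolved lines share this one operator. Resolved lines, including all that touch a head, carry independent noise, and the operator splits into two terms. For a line between single levels, $V=1$.

*Dirichlet form.* Fix an active interface $k$. The states of layer $k$ with no phonon and of layer $k-1$ with one phonon form a closed sector of dimension $D=D_k+D_{k-1}$. Divide it into blocks, namely the pairs outside the heads and the remaining single levels. Each $L$ maps one block to one block, and $H_{\rm res}$ preserves the blocks. The block-diagonal part $Y$ of $\rho$ therefore evolves by itself. In the Hilbert-Schmidt norm,

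$$\frac{d}{dt}\|Y-1/D\|^2=-2\mathcal E(Y),\qquad\mathcal E(Y)=\sum_L\|[L,Y]\|^2 .\tag{B1}$$

We write $\lesssim$ for inequalities up to a constant depending only on the molecule, the cut and $\chi$. We will show that

$$\|Y-1/D\|^2\lesssim\left(\frac{J_k}{\gamma}+\frac{J_k^2}{w}\right)\mathcal E(Y).\tag{B2}$$

Consider a link or line $e$ between $\alpha$ and $\beta$, and put $T_s=V\otimes t_s$. By Eq. (2), its contribution to $\mathcal E$ satisfies

$$\mathcal E_e\ge w'\sum_s\|T_sY_\alpha-Y_\beta T_s\|^2,\qquad w'=\chi w/2 .$$

The factor $1/2$ covers split links, since $\|X_1+X_2\|^2\le2\|X_1\|^2+2\|X_2\|^2$. For lines attached to port levels, $\gamma$ replaces $w$. The polarizations enter nowhere else.

Three estimates follow. Let $d_\alpha\le d_\beta$ be the dimensions and $y_\alpha=\mathrm{tr}\,Y_\alpha/d_\alpha$. We have $\sum_s\mathrm{tr}\,T_s^\dagger(T_sY_\alpha-Y_\beta T_s)=d_\alpha(y_\alpha-y_\beta)$ and $\sum_s\|T_s\|^2=d_\alpha$. The Cauchy-Schwarz inequality gives

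$$d_\alpha(y_\alpha-y_\beta)^2\le\mathcal E_e/w' .\tag{B3}$$

For $\Delta J=0$, both $\sum_sT_s^\dagger T_s$ and $\sum_sT_sT_s^\dagger$ equal one. The triangle inequality then gives, for any real $y$,

$$\big|\,\|Y_\alpha-y\|-\|Y_\beta-y\|\,\big|\le\sqrt{\mathcal E_e/w'} .\tag{B4}$$

Finally, write $Y_\alpha=\eta_\alpha\otimes1+Z_\alpha$, where $Z_\alpha$ has zero partial trace over $M$. For $\Delta J=0$, the map $X\mapsto\sum_st_sXt_s$ multiplies tensors of rank $\lambda$ by $1-\lambda(\lambda+1)/[2J(J+1)]$. For $1\le\lambda\le2J$, this factor has modulus at most $1-1/[J(J+1)]$. Expanding the square gives

$$(2J+1)\|V\eta_\alpha V^\dagger-\eta_\beta\|^2+\frac{\|Z_\alpha\|^2+\|Z_\beta\|^2}{J(J+1)}\le\mathcal E_e/w' .\tag{B5}$$

*Step 1: variation within pairs.* Take one side of shell $J$, and let $\mathcal E_J$ collect its $\Delta J=0$ terms. By Eq. (B5), the pairs obey $\sum_\alpha\|Z_\alpha\|^2\lesssim J^2\mathcal E_J/w$.

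Let $\eta_\alpha^\circ$ be the traceless part of $\eta_\alpha$. In the last pair, $\eta_\alpha$ is diagonal. Its two entries are joined by at most two head lines of rate $w$, so Eq. (B5) bounds their difference. Equation (B5) also bounds the change of $\|\eta_\alpha^\circ\|$ across each link. Summing along the chain of at most $J$ links and using Cauchy-Schwarz yields $(2J+1)\|\eta^\circ_\alpha\|^2\lesssim J\mathcal E_J/w$ for every pair. Hence

$$\sum_\alpha\|Y_\alpha-y_\alpha\|^2\lesssim J^2\mathcal E_J/w .$$

*Step 2: variation between pairs.* For a layer $k\ge2$, let $D'=\sum_\alpha d_\alpha$ and let $\bar y_k$ be the mean of the $y_\alpha$ with weights $d_\alpha$. Then

$$\sum_\alpha d_\alpha(y_\alpha-\bar y_k)^2=\frac1{D'}\sum_{\alpha<\beta}d_\alpha d_\beta(y_\alpha-y_\beta)^2 .$$

We use the method of paths [15]. Join two pairs by starting from the one with smaller $J$, raising $J$ at fixed $i$, and then changing $i$. Each path has at most $2J_k$ links.

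Let $d_e$ be the smaller dimension at the ends of a link $e$. If $e$ changes $J$, every path through it starts in the same row $i$, at or below $e$. If $e$ changes $i$, every path through it ends in the same shell. In both cases one endpoint lies among at most $J_k$ pairs of dimension at most $d_e$. The paths through $e$ thus have total weight $\sum d_\alpha d_\beta\le J_kd_eD'$.

Applying Cauchy-Schwarz along each path and then Eq. (B3) bounds the variance by $2J_k^2\mathcal E/w'$. Together with Step 1,

$$\sum_{\text{pairs}}\|Y_\alpha-\bar y_k\|^2\lesssim J_k^2\,\mathcal E/w .\tag{B6}$$

*Step 3: leftover levels.* Apply Eq. (B4) along the chain from a leftover level $v$ to any pair $\alpha$ on the same side of its shell. This gives

$$\|Y_v-\bar y_k\|^2\lesssim\|Y_\alpha-\bar y_k\|^2+(J/w+1/\gamma)\,\mathcal E_J .$$

By Eq. (4), the number of such pairs is of order $J>J_k/4$. Average over them, sum over the shells, and use Eq. (B6):

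$$\sum_{v}\|Y_v-\bar y_k\|^2\lesssim(J_k/w+1/\gamma)\,\mathcal E .\tag{B7}$$

*Step 4: the interface.* Let $k\ge3$. A port from level $v$ in layer $k$ to level $v'$ in layer $k-1$ contributes $\mathcal E_x=\gamma\|XY_v-Y_{v'}X\|^2$, with $X=J_z/J$. The operator norm of $X$ is one, and $\|X\|^2=(2J+1)(J+1)/(3J)\ge2J/3$. Therefore

$$\sqrt{2J/3}\;|\bar y_k-\bar y_{k-1}|\le\sqrt{\mathcal E_x/\gamma}+\|Y_v-\bar y_k\|+\|Y_{v'}-\bar y_{k-1}\| .$$

Square this, sum over the $J_k/4$ ports, and use Eq. (B7) for both layers:

$$J_k^2(\bar y_k-\bar y_{k-1})^2\lesssim(1/\gamma+J_k/w)\,\mathcal E .\tag{B8}$$

The multiple of the identity closest to $Y$ is $1/D$, so $\|Y-1/D\|\le\|Y-\bar y_k\|$. Since $D\lesssim J_k^3$, Eqs. (B6)–(B8) give Eq. (B2).

For $k=1,2$ the sector has fixed finite size. By Eqs. (B3)–(B5) and connectivity, the polarization-independent lower bound on $\mathcal E$ vanishes only if $Y$ is constant on each layer. The ports force the two constants to agree. Hence $\|Y-1/D\|^2\lesssim\mathcal E/\gamma$, and Eq. (B2) holds here too.

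*Step 5: the cascade.* By Eqs. (B1) and (B2), $\|Y-1/D\|\le e^{-\Gamma_kt}$ with $1/\Gamma_k\lesssim J_k/\gamma+J_k^2/w$. The probability of advancing differs from $\theta_k$ by at most $\sqrt D\,e^{-\Gamma_k\tau}$.

Equation (4) implies $\theta_k\ge2\theta$ for a constant $\theta>0$. Also $J_m\le4J_{\max}$ for the smallest admissible $m$. The choice (6) with $c_1$ large enough therefore makes the probability of advancing at least $\theta$, for every state in every layer $k\ge1$.

In any two consecutive iterations, a molecule outside layer 0 thus advances with probability at least $\theta$, whatever its history. It never retreats. After $2n'$ iterations,

$$1-F\le\Pr[\mathrm{Bin}(n',\theta)<m]\le2^m(1-\theta/2)^{n'} .$$

This is at most $\epsilon$ once $n'\ge(2/\theta)\ln(2^m/\epsilon)$. Since $2^m\le4J_{\max}$, Eq. (7) follows. ∎

### Appendix C: Lower bounds

The arguments follow the largest eigenvalue of the state, as do the purification bounds of Refs. [7,16].

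(a) A drive interval is a mixture of unitaries, so the joint state of rotor and mode stays below $\rho_{\max}$ times the identity. It is supported on two phonon numbers. Tracing out the mode therefore at most doubles $\rho_{\max}$ in each iteration.

(b) Follow the part of the state that has never emitted into the coolant. A microwave step acts on it as a mixture of unitaries. A cooling step acts as a contraction that is unitary outside the $r$ drained states. This part thus stays below $\rho_{\max}$ and loses a weight of at most $r\rho_{\max}$ per step. It contributes at most $\rho_{\max}$ to $F$, and the lost weight contributes at most $nr\rho_{\max}$.

(c) Include the atoms and the radiation field in the state, so that the evolution is unitary for each realization of the drives. Let $\Pi$ project onto the joint ground state of motion, atoms and field. Only the exchange terms fail to commute with $\Pi$. The commutator of term $i$ with $\Pi$, multiplied by the imaginary unit, has the two nonzero eigenvalues $\pm|g_i|$. Because the total state stays below $\rho_{\max}$,

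$$\Big|\frac{d\langle\Pi\rangle}{dt}\Big|\le\rho_{\max}\sum_i|g_i| .$$

Within $\Pi$ the target is a single state, of weight at most $\rho_{\max}$. Hence $F\le\rho_{\max}+1-\langle\Pi\rangle$, which gives Eq. (8). ∎

### Appendix D: Cooling with a single resonant transition

Here we use only the static coupling of $j_2=3_{30}$ to $j_1=3_{31}$ from Ref. [9], which is switched off by detuning the trap. We assume $\mu_a,\mu_b\ne0$, individually addressed lines and degenerate $M$ sublevels.

Let $S_k$ contain the levels with $J\le3\cdot2^k$. Let $W$ contain $j_2$ and the doublets $K_a=J$ with $J>3$. Stage $k$ uses the sink $S_{k-1}\setminus W$, which contains $j_1$. Its source is the rest of $S_k$, which contains $j_2$. Both sets are connected by the lines of Appendix B, the source being joined to $j_2$ through $W$.

Apply noise within each set with the resonance on. In the sector formed by the source with no phonon and the sink with one phonon, Eq. (B1) holds for the full density matrix. By Eqs. (B3)–(B5), the form $\mathcal E$ vanishes only on operators that are constant on each set. Such an operator retains this form under the exchange Hamiltonian only if the two constants agree. The sector therefore relaxes to the uniform state.

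The sink holds a fraction of the states of $S_k$ that is bounded below. With long enough drive intervals, $O[\ln(m/\epsilon)]$ iterations thus leave less than $\epsilon/(2m)$ in the source. The $m=O(\ln N)$ stages, run from the outside in, bring the molecule into $S_0$.

The last stage repeats four operations:

1. With the trap detuned, mix $S_0\setminus\{0_{00}\}$.
2. Apply weak resonant pulses $U$ from one antenna along $0_{00}\to1_{11}\to2_{20}\to3_{31}$.
3. Switch the resonance on briefly.
4. Undo $U$ by applying the pulses in reverse order with opposite sign, and cool the mode.

The state $U|0_{00}\rangle$ has no component in $j_2$ and no phonon. Operation 3 leaves it unchanged, so the ground state is restored exactly for any polarization.

Operation 1 puts a fixed fraction of the remaining population into each sublevel of $j_2$. Operation 3 moves part of it to $|j_1,M\rangle$ with one phonon, for every $M\neq0$. Operation 4 deposits this part in $0_{00}$ with probability $|\langle j_1,M|U|0_{00}\rangle|^2$.

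To lowest order in the pulse areas, the amplitudes for $M=\pm3$ are proportional to $(e_x\mp ie_y)^3$. Here $\mathbf e$ is the polarization of the antenna, taken to be the same for the three pulses. By Eq. (2), these amplitudes do not vanish for all antennas. Cycling through the antennas therefore reduces the error by a fixed factor per cycle, and $O[\ln(1/\epsilon)]$ further iterations complete the preparation.

## Supplemental Material

We show here why a cut with radio-frequency splittings exists, and we give the details of the example. The splittings and coupling strengths below are semiclassical or perturbative estimates. They support the assumptions of Theorem 1 and are not used in its proof.

### I. Doublets near the separatrix

For $A>B>C$, the classical separatrix lies at the energy $BJ^2$. The fraction of the angular momentum sphere below it is $2\phi/\pi$, with $\sin^2\phi=(B-C)/(A-C)$. It therefore corresponds to $K_a\simeq2\phi J/\pi$.

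Above the separatrix the levels form tunneling doublets [17]. Near the $b$ axis the Hamiltonian is an inverted oscillator of frequency $\omega_s=2J\sqrt{(A-B)(B-C)}$. The parabolic-barrier formula gives

$$\delta\simeq\frac{2\omega_{\rm cl}}{\pi}\exp\!\left[-\pi\,\frac{E-BJ^2}{\omega_s}\right].$$

The classical frequency $\omega_{\rm cl}$ is the spacing between doublets, and $\omega_{\rm cl}\simeq\pi\omega_s/\ln J$ in the relevant energy range.

The splitting falls to any fixed value $\delta_0$ within $O(\ln^2J)$ doublets of the separatrix. Successive splittings differ by the factor $\exp(\pi\omega_{\rm cl}/\omega_s)$, which stays bounded. Taking the last doublet with $\delta\ge\delta_0$ thus gives

$$K_J=2\phi J/\pi+O(\ln^2J),$$

with all splittings within a bounded factor of $\delta_0$. Since $0<2\phi/\pi<1$, this agrees with Eq. (4).

The time average of $J_a$ on a classical orbit is $\omega_{\rm cl}/[2\sqrt{(A-B)(A-C)}]$. Hence $\kappa\simeq\langle J_a\rangle/J$ decreases only as $1/\ln J$. A logarithmic increase of the amplitude of each tone keeps $\gamma$ fixed.

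### II. Layers for protonated 1,2-propanediol

We use $A=8612$ MHz, $B=3758$ MHz, $C=2868$ MHz and $\mu_a=2.4$ D [9], and assume $\mu_b\ne0$. To leading order in $b_p=(B-C)/(2A-B-C)=0.084$, the splittings are [18]

$$\delta\simeq\Big(A-\frac{B+C}{2}\Big)\frac{b_p^K\,(J+K)!}{8^{K-1}(J-K)!\,[(K-1)!]^2}.$$

Choosing the last doublet above 20 MHz gives the following cut.

| $J$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $K_J$ | 1 | 2 | 2 | 3 | 3 | 4 | 4 | 4 | 5 | 5 | 5 | 6 |
| splitting (MHz) | 890 | 112 | 560 | 62 | 250 | 26 | 95 | 290 | 34 | 100 | 270 | 35 |

Equation (5) holds for any sequence of connected layers. At this size it pays to use finer layers than in Theorem 1.

| $k$ | levels | $D_k$ | ports into layer $k-1$ | $\theta_k$ |
|---|---|---|---|---|
| 7 | upper sides, $J=9$–$12$ | 1026 | $J=9$–$12$ | 0.54 |
| 6 | lower sides, $J=7$–$12$ | 1186 | $J=7,8$ | 0.24 |
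| 5 | upper sides, $J=5$–$8$ | 378 | $J=5,6$ | 0.40 |
| 4 | lower sides, $J=3$–$6$ | 252 | $J=3,4$ | 0.17 |
| 3 | upper sides, $J=2$–$4$ | 53 | $J=2$ | 0.30 |
| 2 | lower side of $J=2$, and $1_{11}$ | 23 | $J=1$ | 0.21 |
| 1 | $1_{10}$, $1_{01}$ | 6 | $1_{01}\to0_{00}$ | 1/7 |
| 0 | $0_{00}$ | 1 | | |

Each interface is on in every second iteration, starting with the odd ones. A molecule starting in layer 7 needs on average $\sum_k(2/\theta_k-1)=51.8$ iterations, and one starting in any other layer needs fewer. For the protocol of Ref. [9], Theorem 2(b) gives

$$\sum_{n\ge0}(1-F_n)\ge\sum_{n=0}^{487}\frac{2924-6n}{2925}>244 .$$

If the microwave mixing is fast, interface $k$ relaxes in the time

$$\frac{D_kD_{k-1}}{(D_k+D_{k-1})\,\gamma\sum\|J_z/J\|^2},$$

where the sum runs over its ports. The slowest is interface 6, with $24/\gamma$.

For $g=2\pi\times4$ kHz and $\Delta=2\pi\times20$ kHz we have $\gamma\approx10^4\,\mathrm s^{-1}$, so this time is 2.4 ms. A mode at 2 MHz carried mainly by the molecule has $z_0\approx5.7$ nm. With $\kappa\approx0.45$, the required gradient is $G\approx2.6\times10^8$ V/m² per tone, about twice the effective static gradient that confines the molecule.
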